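# A short proof of the Okonek–Teleman formula for the Kähler form on moduli spaces of oriented pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okonek and Teleman expressed the $L^2$ Kähler form on a moduli space of oriented pairs as a fibre integral of forms built from the universal connection and the universal section. For exact targets they identified its class with a fibre integral of characteristic classes. For linear targets whose symmetry group contains the scalar rotations, they proved the corresponding equality of forms. We prove all three statements, in their original generality, directly from the definitions. The proof needs no equivariant cohomology, no curvature formula for quotient connections, no computation with Green's operators and no $dd^c$-identity. The equality of forms follows from orthogonality to a single constant gauge transformation.

## 1. Introduction

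### Previous results

The use of fibre integrals of the universal curvature to describe $L^2$ Kähler forms comes from Donaldson theory [DK]. For abelian vortices on a Riemann surface, Manton and Nasir [MN] found the Kähler class, and Perutz [P] derived it from an identity of forms. Biswas and Schumacher [BS] proved a fibre integral formula for coupled vortices. Lübke and Teleman [LT] constructed the canonical Hermitian metric on moduli spaces of oriented pairs, and used fibre integration to show that it is Kähler when the base is semi-Kähler.

Baptista [B, Theorem 2.1, Propositions 3.1 and 3.2] treated unoriented pairs. He proved the fibre integral formula for arbitrary Kähler targets, the formula for the class for linear targets, and the equality of forms under two hypotheses on the representation. His is the shortest earlier argument I know. It takes as input the Cartan model of equivariant cohomology and the formula for the universal curvature in terms of a Green's operator.

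The general statements are the main results of Okonek and Teleman [OT, Theorems 3.1 and 3.2].

### What is new

We prove both theorems of [OT] with less machinery than either [B] or [OT].

| Task | In [B] | In [OT] | Here |
|---|---|---|---|
| Closedness and class of the term involving the section | Cartan model and homotopy invariance, quoted | Push-forward formula in the Cartan model (§§2.2–2.3) | Cartan's formula and an explicit primitive |
| Universal curvature | Formula with a Green's operator, quoted | Curvature of general quotient connections (§§2.1, 2.4) | One differentiation in a two-parameter family |
| Equality of forms | Trace computation with that Green's operator, under an extra hypothesis | A $dd^c$-identity requiring holomorphic universal data, and constancy of the $L^2$ norm of the section | Orthogonality to one vector |

There are two simplifications.

1. We test the formula on a two-parameter family that is orthogonal to the gauge orbit at one point. The curvature at that point can be read off at once, apart from one component whose value is never needed.
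2. In the exact case, the difference between the Kähler form and the characteristic form has an explicit primitive. Under the hypothesis of [OT, Theorem 3.2], this primitive is the $L^2$ inner product with a vector tangent to the gauge orbit. It therefore vanishes by the definition of the horizontal spaces.

The second argument also extends the equality of forms to some nonlinear targets, such as Kähler cones (§4).

Two ingredients are classical, and we prove both. Identity (5) is the minimal coupling formula of Sternberg [S] and Weinstein [W]; see also [CGS, §2.3]. The cancellation by the vortex equation at the end of Step 2 is the one used in [DK, P, B, OT].

## 2. Definitions and statement

The setting is that of [LT] and [OT, §3.1.1]. From these sources we take only the construction of the objects that occur in the statement. As there, Sobolev completions of high order are understood.

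**Data.** Let $(X,g)$ be a compact Kähler manifold of complex dimension $n$. Put
$$w=\omega_g^{n-1},\qquad v=(n-1)!\,\mathrm{vol}_g .$$
Both forms are closed, and $\kappa\wedge w=(\Lambda_g\kappa)\,v$ for every 2-form $\kappa$ on $X$.

Let $K\to K_0$ be an epimorphism of compact Lie groups with kernel $N$. Fix a $K$-invariant inner product $k$ on $\mathfrak k$. Let $p_{\mathfrak n}$ be the orthogonal projection onto $\mathfrak n=\operatorname{Lie}N$, and put $h(a,b)=k(p_{\mathfrak n}a,p_{\mathfrak n}b)$. On any $K$-manifold, $a^\#$ denotes the vector field whose flow is the action of $\exp(ta)$.

Let $K$ act on the left, by holomorphic isometries, on a Kähler manifold $F$ with metric $g_F$ and Kähler form $\omega_F=g_F(J_F\,\cdot,\cdot)$. Let $\mu=k(m,\cdot):F\to\mathfrak k^\vee$ be an equivariant moment map:
$$d\langle\mu,a\rangle=\iota_{a^\#}\omega_F\qquad(a\in\mathfrak k).$$

**Pairs.** Fix a principal $K$-bundle $P\to X$ and a connection $A_0$ of type $(1,1)$ on $P/N$. Let $\mathcal C$ be the space of pairs $c=(A,\varphi)$, where $A$ is a connection form on $P$ inducing $A_0$, and $\varphi:P\to F$ satisfies $\varphi(pu)=u^{-1}\varphi(p)$ for $u\in K$.

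A tangent vector at $c$ is a pair $\xi=(\alpha,\psi)$. Here $\alpha$ is a 1-form on $X$ with values in $P\times_K\mathfrak n$, and $\psi$ is an equivariant section of $\varphi^*TF$. The complex structure $J$ multiplies $\alpha^{0,1}$ by $i$ and applies $J_F$ to $\psi$. The $L^2$ metric and its fundamental form are
$$G(\xi_1,\xi_2)=\int_X\big(\langle\alpha_1,\alpha_2\rangle_{g,k}+g_F(\psi_1,\psi_2)\big)\,v,$$
$$\sigma(\xi_1,\xi_2)=\int_X\big(h(\alpha_1\wedge\alpha_2)\wedge w+\omega_F(\psi_1,\psi_2)\,v\big).$$

The gauge group $\mathcal G=\Gamma(X,P\times_KN)$ acts on $P$ by automorphisms and on $\mathcal C$ by push-forward. Its Lie algebra consists of the equivariant maps $\nu:P\to\mathfrak n$. The infinitesimal actions are
$$\nu\cdot p=\nu(p)^\#_p,\qquad \nu\cdot c=(-d_A\nu,\ \nu^\#_\varphi).\tag{1}$$

Let $\mathcal C^*$ be the open set of pairs with trivial stabiliser. Then $\mathcal C^*\to\mathcal B^*=\mathcal C^*/\mathcal G$ is a principal bundle. The $G$-orthogonal complements $H_c$ of the orbits form a connection on it. We identify $T_{[c]}\mathcal B^*$ with $H_c$.

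**The moduli space.** The space $\mathcal M^*\subset\mathcal B^*$ is defined by the vortex equations
$$F_A^{0,2}=0,\qquad \bar\partial_A\varphi=0,\qquad p_{\mathfrak n}\big(\Lambda_gF_A+m(\varphi)\big)=0.\tag{2}$$
Its tangent space at $[c]$ consists of the $\xi\in H_c$ that solve the linearised equations. This is a complex subspace of $T_c\mathcal C$. Indeed, the first two linearised equations are complex linear. After integration by parts, the third says that $\sigma(\nu\cdot c,\xi)=0$ for all $\nu$, that is, $J\xi\in H_c$.

The *canonical Hermitian metric* is the restriction of $G$ to these tangent spaces. Its fundamental form $\omega_{\mathcal M^*}$ is the restriction of $\sigma$. We do not assume that this form is closed.

**Universal objects.** The universal $K$-bundle and its universal section are
$$\mathbb P=(\mathcal C^*\times P)/\mathcal G\longrightarrow\mathcal B^*\times X,\qquad \Phi:\mathbb P\to F,\quad \Phi[c,p]=\varphi(p).$$
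The universal connection has as its horizontal space at $[c,p]$ the image of $H_c\oplus\ker A_p$. Write $\mathbb A$ for its connection form and $\Omega=d\mathbb A+\frac12[\mathbb A\wedge\mathbb A]$ for its curvature. Define
$$\eta=\text{the horizontal part of }\ \Phi^*\omega_F-\langle\mu\circ\Phi,\Omega\rangle .$$

We identify invariant horizontal forms on $\mathbb P$, such as $\eta$, with forms on $\mathcal B^*\times X$. We omit pull-backs from $X$ from the notation, and write $\int_X$ for integration along the fibre $X$.

**Theorem.**

**(a)** *The form $\eta$ is closed, the canonical Hermitian metric on $\mathcal M^*$ is Kähler, and*
$$\omega_{\mathcal M^*}=\int_X\Big(-\tfrac12\,h(\Omega\wedge\Omega)\wedge w+\eta\wedge v\Big).\tag{3}$$

**(b)** *Suppose that $\mu=\mu_0+\tau$, where $\tau\in\mathfrak k^\vee$ is $K$-invariant and $\mu_0$ is exact. This means that $\omega_F=d\theta$ and $\langle\mu_0,a\rangle=-\theta(a^\#)$ for a $K$-invariant 1-form $\theta$. Define forms on $\mathcal B^*$ by*
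$$\chi=\int_X\Big(-\tfrac12\,h(\Omega\wedge\Omega)\wedge w-\tau(\Omega)\wedge v\Big),$$
$$\beta(\xi)=\int_X\theta(\psi)\,v\qquad\text{for }\xi=(\alpha,\psi)\in H_c .$$
*Then $\omega_{\mathcal M^*}=\chi+d\beta$ on $\mathcal M^*$. In particular,*
$$[\omega_{\mathcal M^*}]=\int_X\Big(-\tfrac12\,[h(\Omega\wedge\Omega)]\cup[\omega_g]^{n-1}-(n-1)!\,[\tau(\Omega)]\cup[\mathrm{vol}_g]\Big).\tag{4}$$

**(c)** *In the situation of (b), let $F$ be a Hermitian vector space on which $K$ acts by a unitary representation $\rho$. Let $\mu_0$ be the standard moment map, which is the one defined by*
$$\theta_f=\tfrac12\,g_F(if,\cdot)\qquad(f\in F).$$
*Suppose that $\rho_*(a_0)=i\,\mathrm{id}_F$ for some $K$-invariant $a_0\in\mathfrak n$. Then $\beta=0$ on all of $\mathcal B^*$. Hence $\omega_{\mathcal M^*}=\chi$ as forms on $\mathcal M^*$.*

Parts (a) and (b) contain [OT, Theorem 3.1], and part (c) contains [OT, Theorem 3.2]. The form $\theta$ in (c) equals $\frac12\sum_j(x_j\,dy_j-y_j\,dx_j)$ in unitary coordinates. It is the primitive $\frac14d^c|f|^2$ used in [OT].

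We do not assume that $\mathcal M^*$ is smooth. We show that the right side of (3) is a closed form on the ambient manifold $\mathcal B^*$, and that it agrees with $\sigma$ on the whole of $H_c$ at every point $[c]\in\mathcal M^*$. Thus the identities of forms also hold on the Zariski tangent spaces at singular points.

## 3. Proof

We use three textbook facts:

- Cartan's formula $\mathcal L_Y=d\iota_Y+\iota_Yd$.
- The Chern–Weil forms $h(\Omega\wedge\Omega)$ and $\tau(\Omega)$ are closed.
- Integration along a closed oriented fibre commutes with $d$.

### Step 1. The form $\eta$ is closed

We claim that, on $\mathbb P$,
$$\eta=\Phi^*\omega_F-d\langle\mu\circ\Phi,\mathbb A\rangle.\tag{5}$$
On horizontal vectors $\mathbb A=0$ and $d\mathbb A=\Omega$, so the two sides agree there. It remains to show that contraction with any vertical vector $a^\#$ kills the right side.

Equivariance of $\Phi$ gives $\Phi_*a^\#=-a^\#$. The moment map equation then gives
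$$\iota_{a^\#}\Phi^*\omega_F=-d\langle\mu\circ\Phi,a\rangle .$$
The 1-form $\langle\mu\circ\Phi,\mathbb A\rangle$ is $K$-invariant, so Cartan's formula gives
$$\iota_{a^\#}\,d\langle\mu\circ\Phi,\mathbb A\rangle=-d\langle\mu\circ\Phi,a\rangle .$$
The two contractions are equal, which proves (5). Hence $d\eta=0$.

It follows that the right side of (3) is a closed 2-form on $\mathcal B^*$. Call it $\Theta$.

### Step 2. The fibre integral formula

Let $c=(A,\varphi)\in\mathcal C^*$, and let $\xi_i=(\alpha_i,\psi_i)\in H_c$ for $i=1,2$. For $s=(s_1,s_2)$ in a small disc $S\subset\mathbb R^2$, put
$$c(s)=\big(A+s_1\alpha_1+s_2\alpha_2,\ \exp_\varphi(s_1\psi_1+s_2\psi_2)\big).$$
Here $\exp$ is the Riemannian exponential map of $F$, which is $K$-equivariant. This is a family in $\mathcal C^*$ with $\partial_ic(0)=\xi_i$. Its members need not solve (2).

Pull everything back by the bundle map $j:S\times P\to\mathbb P$, $j(s,p)=[c(s),p]$. Decompose
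$$\partial_ic(s)=\xi_i(s)-\gamma_i(s)\cdot c(s),\qquad \xi_i(s)\in H_{c(s)},\quad \gamma_i(s)\in\operatorname{Lie}\mathcal G .$$
The $\gamma_i$ take values in $\mathfrak n$, and $\gamma_i(0)=0$ because $\xi_i\in H_c$.

The vectors $(\partial_ic(s),0)$ and $(\xi_i(s),\gamma_i(s)\cdot p)$ differ by a vector tangent to a $\mathcal G$-orbit in $\mathcal C^*\times P$. They therefore have the same image in $T\mathbb P$, and so $j^*\mathbb A(\partial_i)=\gamma_i$. On $\{s\}\times P$, the form $j^*\mathbb A$ is the connection of $c(s)$, by the definition of $\mathbb A$. Thus
$$j^*\mathbb A=A+s_1\alpha_1+s_2\alpha_2+\gamma_1\,ds_1+\gamma_2\,ds_2 .$$
Since the $\gamma_i$ vanish on $\{0\}\times P$, the curvature at $s=0$ is
$$j^*\Omega=F_A+ds_1\wedge\alpha_1+ds_2\wedge\alpha_2+R\;ds_1\wedge ds_2,\tag{6}$$
where $R=(\partial_1\gamma_2-\partial_2\gamma_1)|_{s=0}$. All we need to know about $R$ is that it takes values in $\mathfrak n$.

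Now take coefficients of $ds_1\wedge ds_2$ at $s=0$. By (6), the coefficient in $-\frac12\,j^*h(\Omega\wedge\Omega)$ is
$$h(\alpha_1\wedge\alpha_2)-k(R,F_A).$$
At $s=0$ the vectors $j_*\partial_i$ are horizontal, and $\Phi_*j_*\partial_i=\psi_i$. So the coefficient in $j^*\eta$ is
$$\omega_F(\psi_1,\psi_2)-k\big(R,m(\varphi)\big).$$
Multiply these by $w$ and $v$ respectively, add, and integrate over $X$. Since $F_A\wedge w=(\Lambda_gF_A)\,v$, we obtain
$$\Theta(\xi_1,\xi_2)=\sigma(\xi_1,\xi_2)-\int_Xk\big(R,\ \Lambda_gF_A+m(\varphi)\big)\,v .$$

If $[c]\in\mathcal M^*$, the last integrand vanishes by the third equation in (2), because $R$ takes values in $\mathfrak n$. This proves (3). Since $\Theta$ is closed, the canonical Hermitian metric is Kähler. This proves (a).

### Step 3. The primitive

Under the hypotheses of (b), consider the $K$-invariant 1-form
$$\lambda=\Phi^*\theta-\langle\mu_0\circ\Phi,\mathbb A\rangle$$
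on $\mathbb P$. It descends to $\mathcal B^*\times X$, because
$$\lambda(a^\#)=-\big(\theta(a^\#)+\langle\mu_0,a\rangle\big)\circ\Phi=0 .$$
The invariant functional $\tau$ vanishes on brackets, so $d\,\tau(\mathbb A)=\tau(\Omega)$. Identity (5) therefore reads
$$\eta=d\lambda-\tau(\Omega).$$
Consequently $\Theta=\chi+d\int_X\lambda\wedge v$.

For $\xi=(\alpha,\psi)\in H_c$, the image of $(\xi,0)$ in $T\mathbb P$ is horizontal, so $\lambda$ takes the value $\theta(\psi)$ on it. Hence $\int_X\lambda\wedge v=\beta$. Together with (a), this proves (b).

### Step 4. The primitive vanishes

Assume the hypotheses of (c). Since $a_0\in\mathfrak n$ is $K$-invariant, the constant map $a_0$ belongs to $\operatorname{Lie}\mathcal G$ and satisfies $d_Aa_0=0$. By (1), the vector
$$a_0\cdot c=(0,i\varphi)$$
is tangent to the gauge orbit of $c$. Every $\xi=(\alpha,\psi)\in H_c$ is orthogonal to that orbit, so
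$$\beta(\xi)=\tfrac12\int_Xg_F(i\varphi,\psi)\,v=\tfrac12\,G(a_0\cdot c,\ \xi)=0 .$$
This proves (c). $\qquad\blacksquare$

## 4. Two consequences of the proof

**Holomorphy is not needed.** The first two equations in (2) were never used in §3. All the identities of forms, including the one in (c), therefore hold on $H_c$ at every irreducible solution $c$ of the third equation alone, with $\sigma$ in place of $\omega_{\mathcal M^*}$.

**Linearity is not needed.** Step 4 proves the following statement.

**Corollary.** *In the situation of part (b), suppose that $\theta=\frac12\,g_F(a_0^\#,\cdot)$ for some $K$-invariant $a_0\in\mathfrak n$. Then $\omega_{\mathcal M^*}=\chi$ as forms.*

*Proof.* By (1) we have $a_0\cdot c=(0,(a_0^\#)_\varphi)$. Hence $\beta(\xi)=\frac12G(a_0\cdot c,\xi)=0$ for all $\xi\in H_c$. $\blacksquare$

For example, let $F$ be a Kähler cone, without its vertex, and let $K$ preserve the radial function $r$. Since $\mathcal L_{r\partial_r}\omega_F=2\omega_F$, the form
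$$\theta=\tfrac12\,\iota_{r\partial_r}\omega_F=\tfrac12\,g_F(J_F\,r\partial_r,\cdot)$$
is an invariant primitive of $\omega_F$. The corollary applies whenever the Reeb field $J_F\,r\partial_r$ is generated by a $K$-invariant element of $\mathfrak n$.
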